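# Lyapunov spectrum and local synchronization of long-range coupled map lattices beyond the completely synchronized state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $d$-dimensional lattices of nonlinear chaotic maps of Boole type, with couplings of strength $\varepsilon$ that fall off as $r^{-\alpha}$. The initial distribution is any distribution with a density, the coupling need not be weak, and time is sent to infinity before the size. For every $\alpha\le d$ we prove that the Lyapunov spectrum concentrates at $\lambda_U+\ln(1-\varepsilon)$, where $\lambda_U$ is the exponent of one map. We also prove that nearby sites synchronize in the thermodynamic limit if $\varepsilon>1-e^{-\lambda_U}$, and do not if $\varepsilon<1-e^{-\lambda_U}$. This transition persists at ranges where complete synchronization is unstable for every coupling. For $d\ge2$, a discrete set of couplings is excluded from the statements on the spectrum and on the absence of synchronization.

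---

Interacting chaotic units can give up their independence and move together. The conditions under which they do so matter in physical, chemical and biological systems [1], and coupled map lattices (CMLs) offer a simple setting in which to find them [2]. For couplings that decay as $r^{-\alpha}$, Anteneodo, Pinto, Batista and Viana [3] computed the Lyapunov spectrum (LS) in two situations where all sites share one multiplier: maps of constant slope, and the completely synchronized state (CSS) of nonlinear maps. They deduced that the CSS of an infinite lattice can be linearly stable only for $\alpha\le\alpha_c<d$. For a chain of maps with exponent $\ln2$, one has $\alpha_c\approx0.77$ [4].

Much less is known about nonlinear maps outside the CSS. For global coupling, Takeuchi *et al.* [5] argued from a random multiplier model and from simulations that the LS becomes flat, apart from a vanishing fraction of exponents at its edges (see also [6]). They stressed that the simple argument for flatness sends the size to infinity before the time, whereas Lyapunov exponents call for the opposite order. For nonlocal coupling, Kuramoto and Nakao [7] described the difference between neighboring sites by a random multiplicative process, and Omelchenko *et al.* [8] found a transition between coherent and incoherent profiles. The closest rigorous results that we know treat mean-field models with the size sent to infinity first [9,10], or give a sharp threshold for two piecewise linear maps [11].

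Here we solve both problems, the bulk of the LS and the synchronization of nearby sites, for a family of nonlinear maps. We begin with the periodic chain of Ref. [3], with an odd number $N$ of sites:

$$
x_{n+1}=F(x_n)=A\,f(x_n),\qquad A=(1-\varepsilon)I+\varepsilon W,\qquad 0<\varepsilon<1 . \tag{1}
$$

The map $f$ acts on each component $x_n^{(j)}$. The weights are $W_{jj}=0$ and $W_{jl}=r_{jl}^{-\alpha}/\eta$, where $r_{jl}$ is the distance on the ring and $\eta=\sum_{l\ne j}r_{jl}^{-\alpha}$. The factor $\eta$ diverges with $N$ exactly when $\alpha\le1$. The local map is

$$
f(x)=ax+a_0+\sum_{l=1}^{m}\frac{a_l}{p_l-x},\qquad a,a_1,\dots,a_m>0,\quad m\ge1, \tag{2}
$$

with real $a_0$ and distinct real poles $p_l$. We assume that $f$ has a fixed point in the upper half-plane $\mathbb H$. An affine change of variable, which commutes with the coupling, moves this point to $i$.

These maps preserve the standard Cauchy law [12] and are expanding in the angle $\arctan x$, so their Lyapunov exponent $\lambda_U$ is positive. An example is $f(x)=ax-(1-a)/x$ with $0<a<1$, for which $\lambda_U=\ln[1+2\sqrt{a(1-a)}]$ [13]. At $a=1/2$ this equals $\ln 2$, so the CSS has the critical lines drawn in Ref. [3] for logistic maps. Shintani and Umeno [14] used the Cauchy law to compute the synchronization threshold of a single driven map of this kind.

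We describe the lattice through its finite-time exponents $\lambda_k(n)$, defined as $1/n$ times the logarithms of the singular values of the Jacobian $\mathcal T_n$ of $F^n$, and through the differences between sites at separation $r$. An overbar denotes the average over sites $j$, and $\langle\cdot\rangle$ the average over initial conditions. Put

$$
\lambda_0=\lambda_U+\ln(1-\varepsilon),\qquad \varepsilon_*=1-e^{-\lambda_U},\qquad \theta(r)=\sum_l|W_{j+r,l}-W_{jl}| , \tag{3}
$$

$$
Y_n=\min\Big\{1,\frac1N\sum_{k}|\lambda_k(n)-\lambda_0|\Big\},\qquad 
\Delta_n(r)=\overline{\min\{1,|x_n^{(j+r)}-x_n^{(j)}|\}} . \tag{4}
$$

Throughout, $C$ and $c$ are positive constants that depend only on $f$, $\alpha$ and $\varepsilon$ (and later on $d$). The same is true of the size beyond which $N$ is called large.

In this work we prove three statements. They hold for $0\le\alpha\le1$, for large $N$, and for every initial distribution with a density on $\mathbb R^N$.

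(I) *At every coupling strength,*

$$
\limsup_{n\to\infty}\langle Y_n\rangle\le C(\ln\eta)^{-1/9}. \tag{5}
$$

(II) *If $\varepsilon>\varepsilon_*$, then for every $r$ with $0<\theta(r)<1$,*

$$
\limsup_{n\to\infty}\langle\Delta_n(r)\rangle\le C\,[\ln(1/\theta(r))]^{-1/4}. \tag{6}
$$

*As $N\to\infty$, the right side vanishes for all $r=o(N)$ if $\alpha<1$, and for all $|r|=N^{o(1)}$ if $\alpha=1$.*

(III) *If $\varepsilon<\varepsilon_*$, then for $0<|r|\le cN$,*

$$
\liminf_{n\to\infty}\frac1n\sum_{t<n}\langle\Delta_t(r)\rangle\ge c . \tag{7}
$$

The main step is a law of large numbers for the local multipliers that is uniform in $N$, Eq. (14) below. After treating the chain we will pass to hypercubic lattices.

The tangent dynamics is given by $\mathcal T_n=AD_{n-1}\cdots AD_0$, where $D_t$ is diagonal with entries $f'(x_t^{(j)})>0$. Outside the CSS these factors do not commute, and diagonalizing $A$ is not enough. We will need three properties of the coupling.

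The first concerns the Hilbert–Schmidt norm and the determinant:

$$
\|W\|_{\rm HS}^2\le \frac N\eta,\qquad 
\Big|\frac1N\ln|\det A|-\ln(1-\varepsilon)\Big|\le C\eta^{-1/2}. \tag{8}
$$

The left inequality holds because $W$ is stochastic with entries at most $1/\eta$. For the right one, let $b_k$ be the eigenvalue of $\eta W$ with wave number $\vartheta=2\pi k/N$. Consider the periodic sequence with $g_0=2$ and $g_r=\min(r,N-r)^{-\alpha}$ for $0<r<N$. Its second differences $g''_r$ sum to zero and are nonnegative for $r\neq0$. Hence

$$
2(1-\cos\vartheta)(2+b_k)=\sum_r g''_r\,(1-\cos r\vartheta)\ge0 ,
$$

so $b_k\ge-2$. Write $A=(1-\varepsilon)(I+K)$ with $K=\varepsilon W/(1-\varepsilon)$. For large $N$ the eigenvalues of $K$ exceed $-1/2$. Thus $|\ln\det(I+K)|\le2\sqrt N\,\|K\|_{\rm HS}$, which gives (8).

The second property is that nearby sites have similar weights. Let $\eta_\rho$ be the part of $\eta$ due to distances at most $\rho$. For $\rho\ge2|r|$,

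$$
\theta(r)\le 2\eta_{2\rho}/\eta+C|r|/\rho . \tag{9}
$$

Indeed, the sites within distance $\rho$ of $j$ contribute at most the first term, and the weight of any other site changes by a relative amount at most $C|r|/\rho$. Taking $\rho=\sqrt{|r|N}$ for $\alpha<1$, and $\rho=|r|\ln N$ for $\alpha=1$, proves the last sentence of (II).

The third property is a lower bound on the averaging performed by $A$. For each integer $T\ge2$ there are nested partitions of the lattice, with cells $Q_0(j)\supset\dots\supset Q_S(j)\ni j$, such that for every nonnegative vector $y$

$$
(Ay)_j\ge\frac cT\,\frac1{S+1}\sum_{\nu=0}^S y[Q_\nu(j)],\qquad 
\overline{\ell_j}\le\frac CT,\quad\text{where }\ \ell_j=\sum_{l\notin Q_S(j)}A_{jl}. \tag{10}
$$

Here $y[Q]$ is the mean of $y$ over $Q$. We call the finest cells *blocks*.

For $\alpha<1$ all entries of $A$ exceed $c/N$, so we take $S=0$ and a single block. For $\alpha=1$ we halve the chain, as evenly as possible, $S=\lfloor T^{-1}\log_2N\rfloor$ times. The sum of $1/|Q_\nu(j)|$ over the cells that contain $l$ is at most $C/\max(1,r_{jl})\le CA_{jl}\ln N$. Since $T(S+1)\ge\log_2N$, the first inequality follows. The second is trivial if $S=0$. If $S\ge1$, a displacement $r$ moves at most a fraction $\min(1,C2^S|r|/N)$ of the sites out of their blocks. Summing against the weights gives $\overline{\ell_j}\le C(S+1)/\ln N\le C/T$.

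We now turn to the statistics of a single site. The Cauchy law with parameter $z\in\mathbb H$ has density $\operatorname{Im}z/(\pi|s-z|^2)$, which is the Poisson kernel. Call a real rational function *Pick* if it maps $\mathbb H$ into $\mathbb H$. If $g$ is Pick and $s$ is Cauchy with parameter $z$, then $g(s)$ is Cauchy with parameter $g(z)$ [12]. This follows from the Poisson formula for the bounded functions $e^{ikg}$, $k>0$.

Suppose that $x_0=\gamma_0(s)$, where $s$ has parameter $i$ and each component of $\gamma_0$ is Pick. Composition with $f$ and convex combination both preserve the Pick class. Hence $x_n=\gamma_n(s)$, where $\gamma_n=F^n\circ\gamma_0$ has Pick components. It follows that $x_n^{(j)}$ is exactly Cauchy, with parameter $w_n^{(j)}$, where $w_n=\gamma_n(i)=F^n(w_0)$. Every convex combination of the $f(x_n^{(l)})$ is Cauchy as well. We call $w_n$ the *center* at time $n$.

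Independent Cauchy variables with parameters $w^{(j)}$ form a mixture of such ensembles, all with center $w$. To see this, take

$$
\gamma_0^{(j)}(s)=\operatorname{Re}w^{(j)}+\operatorname{Im}w^{(j)}\,\frac{s\cos\phi_j+\sin\phi_j}{\cos\phi_j-s\sin\phi_j}
$$

with independent angles $\phi_j$, uniform on $[0,\pi)$. In particular, almost no orbit ever hits a pole. Moreover, any density on $\mathbb R^N$ is the $L^1$ limit of its convolutions with narrow product Cauchy kernels. Since $Y_n$ and $\Delta_n$ are bounded, Fatou's lemma reduces (I)–(III) to product Cauchy initial laws, provided the constants do not depend on $w$.

The centers converge. Let $\zeta(z)=(z-i)/(z+i)$. Since $f$ fixes $i$ and has degree at least two, $\kappa=|f'(i)|<1$. The Schwarz–Pick lemma, applied to $\zeta(f(z))/\zeta(z)$, gives

$$
|\zeta(f(z))|\le|\zeta(z)|\,\frac{|\zeta(z)|+\kappa}{1+\kappa|\zeta(z)|}. \tag{11}
$$

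The sets $\{z:|\zeta(z)|\le\text{const}\}$ are Euclidean discs, so averaging with $A$ does not increase $\max_j|\zeta(w^{(j)})|$. After a finite transient this maximum is therefore at most $1/2$.

We call a mixture of the above ensembles *regular* if they share a center with this property. Regularity is preserved by the dynamics. Starting from a regular ensemble,

$$
|\zeta(w_n^{(j)})|\le q^n/2,\qquad \operatorname{Im}w_n^{(j)}\ge1/3,\qquad |w_n^{(j)}+i|\le4,
$$

with $q=(1+2\kappa)/(2+\kappa)<1$. In particular, all one-site densities are below $1$.

Let $z_1,\dots,z_m$ be the zeros of $f'$ in the lower half-plane. The function

$$
\Phi(z)=\ln a+2\sum_{l=1}^m\big[\log(z-z_l)-\log(z-p_l)\big] \tag{12}
$$

is holomorphic in $\mathbb H$, and its real part on the real axis is $\ln f'$. Thus $\langle\ln f'(x_n^{(j)})\rangle=\operatorname{Re}\Phi(w_n^{(j)})$, which tends geometrically to $\operatorname{Re}\Phi(i)=\lambda_U$. Taking the determinant of $\mathcal T_n$, we obtain

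$$
\lim_{n\to\infty}\frac1N\sum_k\langle\lambda_k(n)\rangle=\lambda_U+\frac1N\ln|\det A| . \tag{13}
$$

Next we control the fluctuations of the multipliers. Define $G_T^{(j)}=\sum_{n<T}[\ln f'(x_n^{(j)})-\lambda_U]$. We claim that, for every regular ensemble and every $T\ge1$,

$$
\overline{\big\langle (G_T^{(j)})^2\big\rangle}\le C\,T^{8/5}, \tag{14}
$$

with $C$ independent of $N$.

It suffices to treat a single curve $\gamma_0$. The mean of $G_T^{(j)}$ is bounded, so only its variance matters. The function $U=\sum_{n<T}[\Phi(\gamma_n^{(j)})-\Phi(w_n^{(j)})]$ is holomorphic in $\mathbb H$, vanishes at $i$, and has only logarithmic singularities on the boundary. Hence $\langle U\rangle=\langle U^2\rangle=0$, and its real and imaginary parts have equal variances. By (12), $\operatorname{Im}\Phi$ on the real axis is a superposition of step functions $\mathbf 1\{x<p\}$ with total absolute weight at most $4\pi m$. By Minkowski's inequality, it is enough to bound the site average of the variance of $\sum_{n<T}\chi_n^{(j)}$, where $\chi_n^{(j)}=\mathbf 1\{x_n^{(j)}<p\}$, uniformly in $p$. We may assume $T\ge2$.

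Realize $s$ as the point where a planar Brownian motion $Z_u$, started at $i$, first meets the real axis [15]. Let $\tau$ be a stopping time before this exit, and put $V_n=\gamma_n(Z_\tau)$. Then $V_{n+1}=F(V_n)$. By the strong Markov property, given the path up to $\tau$, the variable $x_n^{(j)}$ is Cauchy with parameter $V_n^{(j)}$.

Drop the site index and let $\omega_n$ be the conditional mean of $\chi_n$. It is a harmonic function of $V_n$ with values in $[0,1]$. By Harnack's inequality it differs from its value at $i$ by at most $2|\zeta(V_n)|$. Also, the conditional covariance of $\chi_k$ and $\chi_n$ is at most $2\omega_k(1-\omega_k)$ in modulus. The law of total covariance gives

$$
|{\rm Cov}(\chi_k,\chi_n)|\le2\langle\omega_k(1-\omega_k)\rangle+2\langle|\zeta(V_n)|\rangle . \tag{15}
$$

We will stop when the state at time $k$ is almost determined, while most later states are still almost unknown.

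Fix $k$, use the partitions in (10), and put $y(u)=\operatorname{Im}\gamma_k(Z_u)$. Each component of $y$ starts at or above $1/3$ and tends to zero at the exit time. For a block $Q$, let $\sigma_Q$ be the first time that $y[Q]=T^{-2}$. Let $M_Q$ be the mean of $y[Q_\nu]$ over the $S+1$ cells $Q_\nu$ containing $Q$. Let $\tau_Q$ be the earlier of $\sigma_Q$ and the first time that $M_Q=T^{-3}/4$. For the sites of $Q$ we use $\tau=\tau_Q$ in (15).

On every path, the blocks with $\tau_Q<\sigma_Q$ contain at most a fraction $2/T$ of the sites. To prove this, call $Q$ *late at level $\nu$* if the blocks $Q'\subset Q_\nu$ with $\sigma_{Q'}\ge\sigma_Q$ fill less than a fraction $1/T$ of $Q_\nu$. The late blocks themselves fill less than a fraction $1/T$ of each cell of that level, as one sees from the late block with smallest $\sigma$. By Markov's inequality, the blocks that are late at more than half of the levels contain at most a fraction $2/T$ of the sites. For any other block, $M_Q\ge T^{-3}/2$ up to time $\sigma_Q$, so $\tau_Q=\sigma_Q$.

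Consider the first term of (15). Since $\pi\omega_k=\arg(V_k-p)$, we have $\omega_k(1-\omega_k)\le\operatorname{Im}V_k/(2|V_k-p|)$. If $|V_k-p|<1/T$, the conditional probability that $|x_k-p|<1/T$ is at least $1/2$. The former event therefore has probability at most $4/T$. Finally, the mean of $\operatorname{Im}V_k$ over a block with $\tau_Q=\sigma_Q$ is $T^{-2}$. Together these facts give

$$
\overline{\langle\omega_k(1-\omega_k)\rangle}\le\frac1{2T}+\frac4T+\frac2T . \tag{16}
$$

For the second term we follow the growth of $\operatorname{Im}V_n$. Inequality (11) implies

$$
\frac{1-|\zeta(f(z))|^2}{1-|\zeta(z)|^2}\ge1+\frac{1-\kappa}{1+\kappa}\,|\zeta(z)|^2 .
$$

Since $1-|\zeta(z)|^2=4\operatorname{Im}z/|z+i|^2$, it follows that

$$
\ln\frac{\operatorname{Im}f(z)}{\operatorname{Im}z}\ge c\,|\zeta(z)|^2+2\ln\frac{|f(z)+i|}{|z+i|}. \tag{17}
$$

The last term can be large and of either sign, but its mean at $z=V_n$ is known exactly. Indeed, $\ln|V_n+i|$ is the conditional mean of $\ln|x_n+i|$, so its mean is $\ln|w_n+i|$. The same holds with $f$ applied to each variable. The mean of the last term is thus $2\ln(|f(w_n)+i|/|w_n+i|)=O(q^n)$.

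The coupling cannot undo this growth. Restrict $A$ to a block $Q$ and add $\ell_j$ to its diagonal, obtaining a doubly stochastic matrix $\tilde A$. For positive $y$ we have $(Ay)_j\ge(\tilde Ay)_j(1-\varepsilon)/(1-\varepsilon+\ell_j)$. Concavity of the logarithm then gives

$$
\sum_{j\in Q}\ln(Ay)_j\ge\sum_{j\in Q}\Big[\ln y_j-\frac{\ell_j}{1-\varepsilon}\Big].
$$

Apply this in each block with $y=\operatorname{Im}f(\gamma_n(Z_{\tau_Q}))$, and set $\mathcal E_n=-\overline{\langle\ln\operatorname{Im}V_n^{(j)}\rangle}$. By (10) and (17),

$$
\mathcal E_{n+1}\le\mathcal E_n-c\,\overline{\langle|\zeta(V_n)|^2\rangle}+Cq^n+C/T . \tag{18}
$$

Since $\operatorname{Im}f(z)\ge a\operatorname{Im}z$, the stopping rule and (10) give $\operatorname{Im}V_{k+1}^{(j)}\ge cT^{-4}$ at every site. Hence $\mathcal E_{k+1}\le C\ln T$. On the other hand, $\operatorname{Im}V\le|V+i|$ gives $\mathcal E_n\ge-\ln4$. Summing (18), we find

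$$
\sum_{n=k+1}^{k+T}\overline{\langle|\zeta(V_n)|^2\rangle}\le C\ln T . \tag{19}
$$

By (15), (16), (19) and the Cauchy–Schwarz inequality,

$$
\sum_{n=k+1}^{k+T}\overline{|{\rm Cov}(\chi_k,\chi_n)|}\le C\sqrt{T\ln T}.
$$

Summing over $k<T$ bounds the averaged variance by $CT^{3/2}\sqrt{\ln T}\le CT^{8/5}$. This proves (14).

We can now obtain the LS. For a matrix $M$, let $\Psi(M)$ be the sum of the positive parts of the logarithms of its singular values. Since $\Psi(M)=\max_{0\le k\le N}\ln\|\wedge^kM\|$, we have $\Psi(MM')\le\Psi(M)+\Psi(M')$. Start from a regular ensemble and let $P_t$ be diagonal with entries $\exp G_t^{(j)}$. Then

$$
e^{-T\lambda_0}\mathcal T_T=P_T\,(I+P_T^{-1}KP_T)\cdots(I+P_1^{-1}KP_1). \tag{20}
$$

By (14), $\langle\Psi(P_T)\rangle\le CNT^{4/5}$.

For the other factors, write $P_t=P'P''$, where $\ln P'$ is $\ln P_t$ with its entries clipped to $[-R,R]$. Put $K'=P'^{-1}KP'$, so that the factor equals $P''^{-1}(I+K')P''$. We have

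$$
\Psi(P''^{-1})+\Psi(P'')=\sum_j\big(|G_t^{(j)}|-R\big)^+\le\frac1R\sum_j\big(G_t^{(j)}\big)^2 .
$$

The $k$th singular value of $I+K'$ exceeds that of $K'$ by at most $1$. Hence, by (8),

$$
\Psi(I+K')\le\sqrt N\,\|K'\|_{\rm HS}\le CNe^{2R}\eta^{-1/2}.
$$

Adding these estimates gives

$$
\frac1{NT}\big\langle\Psi(e^{-T\lambda_0}\mathcal T_T)\big\rangle\le C\Big[T^{-1/5}+\frac{T^{8/5}}R+e^{2R}\eta^{-1/2}\Big]. \tag{21}
$$

With $R=\frac18\ln\eta$ and $T=\lceil R^{5/9}\rceil$, the right side is at most $C(\ln\eta)^{-1/9}$.

Now cut a long trajectory into segments of length $T$. After the transient, each segment starts from a regular ensemble. The transient and the last incomplete segment contribute a bounded amount to $\langle\Psi\rangle$, because $\langle|\ln f'(x_n^{(j)})|\rangle$ is bounded in $n$. Subadditivity yields

$$
\limsup_{n\to\infty}\frac1N\sum_k\big\langle(\lambda_k(n)-\lambda_0)^+\big\rangle\le C(\ln\eta)^{-1/9}.
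$$

By (8) and (13), the same average without the positive part has a limit of modulus at most $C\eta^{-1/2}$. The identity $|v|=2v^+-v$ completes the proof of (I).

Because the constant in (5) does not depend on the initial density, the bound passes to individual orbits. For Lebesgue almost every initial condition, $\liminf_nY_n\le C(\ln\eta)^{-1/9}$. Otherwise a density supported on the exceptional set would contradict (5), by Fatou's lemma.

Thus the asymptotic LS obeys the bound at almost every point where it exists. The sum of its positive exponents per site, which is the Pesin expression for the Kolmogorov–Sinai entropy density, tends to $\max(\lambda_0,0)$ as $N\to\infty$. The Lyapunov dimension is $N$ for $\varepsilon<\varepsilon_*$ and large $N$, and it is $o(N)$ for $\varepsilon>\varepsilon_*$.

The same coupling $\varepsilon_*$ governs synchronization. The difference quotient of (2) is $a+\sum_la_l/[(p_l-x)(p_l-y)]$. By the Cauchy–Schwarz inequality,

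$$
|f(x)-f(y)|\le\sqrt{f'(x)f'(y)}\;|x-y| . \tag{22}
$$

This holds at any separation, even across a pole, so no linearization is needed.

Start from a regular ensemble and put $v_t=x_t^{(j+r)}-x_t^{(j)}$. Then

$$
v_{t+1}=(1-\varepsilon)\big[f(x_t^{(j+r)})-f(x_t^{(j)})\big]+\varepsilon\xi_t,\qquad 
\xi_t=\sum_l(W_{j+r,l}-W_{jl})f(x_t^{(l)}).
$$

The positive coefficients in $\xi_t$ sum to $\theta/2$ and the negative ones to $-\theta/2$. So $\xi_t$ is $\theta/2$ times the difference of two Cauchy variables whose parameters satisfy $|\zeta|\le1/2$. It follows that $\langle|\xi_t|^{1/2}\rangle\le C\theta^{1/2}$, and similarly $\langle|v_0|^{1/2}\rangle\le C$. Iterating (22) gives

$$
|v_T|\le e^{\Gamma_0}|v_0|+\sum_{t=1}^Te^{\Gamma_t}|\xi_{t-1}|,\qquad 
\Gamma_t=(T-t)\lambda_0+\frac12\sum_{l=j,\,j+r}\big(G_T^{(l)}-G_t^{(l)}\big). \tag{23}
$$

This is a rigorous counterpart of the multiplicative process of Ref. [7].

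Suppose $\lambda_0<0$. Each increment $G_T-G_t$ obeys (14), since the ensemble at time $t$ is regular. By Chebyshev's inequality, the site-averaged probability that $\Gamma_0>T\lambda_0/2$, or that $\Gamma_t>R$ for some $t$, is at most $C(T^{-2/5}+T^{13/5}/R^2)$. Off this event we use $\min(1,|v_T|)\le|v_T|^{1/2}$ and (23). The result is

$$
\langle\Delta_T(r)\rangle\le C\Big[T^{-2/5}+\frac{T^{13/5}}{R^2}+e^{T\lambda_0/4}+Te^{R/2}\theta^{1/2}\Big].
$$

We may assume that $\theta$ is small, since (6) is otherwise trivial. With $R=\frac12\ln(1/\theta)$ and $T=\lceil R^{2/3}\rceil$, the right side is at most $CR^{-4/15}\le CR^{-1/4}$. Any time after the transient can serve as the origin, so (II) is proved.

For the converse we show that a lattice which expands volume must keep nearby sites apart. Let $\beta_t^{(j)}\in\{0,\dots,m\}$ label the branch of $f$ containing $x_t^{(j)}$. Since $A$ is invertible, $F$ is one-to-one on each set where the vector $\beta_t$ is fixed. Write $H$ for Shannon entropy and $h$ for differential entropy [16]. Conditioning and a change of variables give

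$$
h(x_{t+1})\ge h(x_{t+1}\mid\beta_t)=h(x_t)-H(\beta_t)+\langle\ln|\det AD_t|\rangle .
$$

For a product Cauchy initial law, $h(x_0)$ is finite. Also, $h(x_t)$ is at most the sum of the one-site entropies, $\sum_j\ln(4\pi\operatorname{Im}w_t^{(j)})$, which is bounded in $t$. Summing over $t$ and using (13), we get

$$
\liminf_{n\to\infty}\frac1{nN}\sum_{t<n}H(\beta_t)\ge\lambda_U+\frac1N\ln|\det A| . \tag{24}
$$

If $\lambda_0>0$ and $N$ is large, the right side exceeds $\lambda_0/2$ by (8).

Let $\mu_t$ be the site-averaged probability that $\beta_t^{(j+r)}\ne\beta_t^{(j)}$. The shift by $r$ splits the ring into at most $|r|$ cycles. The chain rule along each cycle, Fano's inequality and concavity give

$$
\frac{H(\beta_t)}N\le\frac{|r|}N\ln(m+1)+\varphi(\mu_t),\qquad 
\varphi(\mu)=-\mu\ln\mu-(1-\mu)\ln(1-\mu)+\mu\ln m .
$$

For $|r|\le cN$ the first term is below $\lambda_0/4$. The function $\varphi$ is concave and continuous, and $\varphi(0)=0$. By (24), the time average of $\mu_t$ therefore has lower limit at least some $\mu_*>0$ that depends only on $\lambda_0$ and $m$.

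If two sites lie on different branches, then for any $\rho\le1$ either they differ by at least $\rho$, or the first is within $\rho$ of a pole. After the transient this gives $\mu_t\le\langle\Delta_t(r)\rangle/\rho+2m\rho$. Choosing $\rho=\mu_*/(4m)$ proves (III), with lower bound $\mu_*^2/(8m)$.

The lower critical line of Ref. [3] is $\varepsilon_c=\varepsilon_*/(1-b_1/\eta)$. In the thermodynamic limit it lies strictly above $\varepsilon_*$ for every $\alpha>0$, and it diverges at $\alpha=1$. Hence, for $\varepsilon_*<\varepsilon<\min(\varepsilon_c,1)$, the CSS is transversally unstable, and yet nearby sites synchronize and chaos is not extensive. For $\alpha_c<\alpha\le1$ this regime fills the whole interval $\varepsilon_*<\varepsilon<1$.

The results extend to a periodic hypercubic lattice of odd side $L$, with $N=L^d$, Euclidean distance on the torus, and $0\le\alpha\le d$. Now $\eta$ is of order $L^{d-\alpha}$ for $\alpha<d$, and of order $\ln L$ for $\alpha=d$.

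The proofs of (9), (10) and the first inequality in (8) carry over with $L$ in place of $N$ as the linear size. For $\alpha=d$ one halves every side of each cell, and the bound $C/\max(1,r_{jl})$ becomes $C/\max(1,r_{jl}^{\,d})$. The cycles of a shift $r$ have length at least $L/|r|$, so $|r|/L$ replaces $|r|/N$ in the entropy bound. Thus (II) holds, with $|r|=o(L)$ for $\alpha<d$ and $|r|=L^{o(1)}$ for $\alpha=d$. Statements (I) and (III), the latter for $0<|r|\le cL$, also need the determinant bound in (8). That bound follows as before whenever the eigenvalues of $A$ stay away from zero.

To check this condition, take a nonzero integer wave vector $k$ whose largest component has modulus $k_*\le L/2$, and put $\rho=L/k_*$. Let $e$ be the lattice vector of length $\lceil\rho/6\rceil\le\rho$ along that axis. Then $|1-\exp(2\pi i\,k\cdot e/L)|\ge1$, so the Fourier transform of any function $g$ on the torus satisfies

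$$
|\hat g(k)|\le\sum_r|g(r+e)-g(r)| . \tag{25}
$$

For $\alpha=d$, the terms of $b_k$ with $|r|\le\rho/(4\sqrt d)$ are nonnegative. Apply (25) to the remaining part of $|r|^{-d}$. Distances up to $2\rho$ contribute at most $C$, and larger ones at most $C\rho\sum_{|r|>2\rho}|r|^{-d-1}\le C$. Hence $b_k\ge-C$, and no coupling is excluded.

For $\alpha<d$, Eq. (25) gives $|b_k|/\eta\le\theta(e)$. By (9) this is small for large $k_*$, uniformly in $L$. For each fixed $k$, the ratio $b_k/\eta$ converges as a quotient of Riemann sums. We therefore need only exclude the couplings for which $1-\varepsilon+\varepsilon\lim_Lb_k/\eta=0$ for some $k$. These values, if any, lie in $[1/2,1)$ and can accumulate only at $1$.

In conclusion, for the nonlinear maps (2) and every $\alpha\le d$ we have determined the limiting LS without assuming synchronization, weak coupling or independent multipliers. We have also located an exact transition to local synchronization at $\varepsilon_*=1-e^{-\lambda_U}$, which survives beyond the critical range $\alpha_c$ of complete synchronization. Several questions remain open. We have not proved that the individual exponents converge as $n\to\infty$, and (5) does not control the extreme ones. The point $\varepsilon=\varepsilon_*$ is not covered, nor are logistic maps, since the proofs use the Pick property. For $\alpha>d$, Eq. (24) still excludes local synchronization whenever its right side stays above a positive constant, but it does not decide the case of strong coupling.

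---

[1] S. Boccaletti, J. Kurths, G. Osipov, D. L. Valladares and C. S. Zhou, Phys. Rep. **366**, 1 (2002).

[2] K. Kaneko (ed.), *Theory and Applications of Coupled Map Lattices* (Wiley, Chichester, 1993).

[3] C. Anteneodo, S. E. de S. Pinto, A. M. Batista and R. L. Viana, Phys. Rev. E **68**, 045202(R) (2003); arXiv:nlin/0308014.

[4] C. Anteneodo, A. M. Batista and R. L. Viana, arXiv:nlin/0401034.

[5] K. A. Takeuchi, H. Chaté, F. Ginelli, A. Politi and A. Torcini, Phys. Rev. Lett. **107**, 124101 (2011); arXiv:1103.4536.

[6] D. Velasco, J. M. López and D. Pazó, arXiv:2110.01949.

[7] Y. Kuramoto and H. Nakao, Phys. Rev. Lett. **76**, 4352 (1996); **78**, 4039 (1997).

[8] I. Omelchenko, Yu. Maistrenko, P. Hövel and E. Schöll, Phys. Rev. Lett. **106**, 234102 (2011); arXiv:1102.4709.

[9] P. Bálint, G. Keller, F. M. Sélley and I. P. Tóth, arXiv:1711.05461; F. M. Sélley and M. Tanzi, arXiv:2110.05618.

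[10] M. Ahmad and M. Tanzi, arXiv:2609.27484.

[11] J. Zhang and Y. Wang, arXiv:2507.14646.

[12] E. J. G. Pitman and E. J. Williams, Ann. Math. Statist. **38**, 916 (1967); G. Letac, Proc. Amer. Math. Soc. **67**, 277 (1977).

[13] K. Umeno and K. Okubo, arXiv:1510.08569.

[14] M. Shintani and K. Umeno, arXiv:1606.00173.

[15] R. Durrett, *Brownian Motion and Martingales in Analysis* (Wadsworth, Belmont, 1984).

[16] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, Hoboken, 2006).
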